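\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}\def\mW{{\mathbb W}}\def\mS{{\mathbb S}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}\def\cR{{\mathcal R}}\def\cW{{\mathcal W}}
\def\sA{{\mathscr A}}\def\sD{{\mathscr D}}\def\sL{{\mathscr L}}
\def\eps{\varepsilon}
\newcommand{\rmd}{{\rm d}}\newcommand{\rme}{{\rm e}}
\newcommand{\dist}{{\rm dist}}\newcommand{\med}{{\rm med}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
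\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Random attractors and an entropy threshold]{Random Attractors for McKean-Vlasov SDEs with General Noise: a Sharp Entropy Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random attractors; McKean-Vlasov equations; Law-dependent noise; Topological entropy; Rough paths}
\subjclass[2020]{37H30; 60H10; 37B40; 60L20.}

\begin{abstract}
We prove the existence of pullback random attractors, on the product of the space of laws and $\R^d$, for McKean-Vlasov SDEs with dissipative law dynamics. The noise may be law-dependent, non-commutative and degenerate. If the drift dissipates at a higher order than the noise grows, no restriction on the size of the noise is needed. In the critical case where both are linear, the attractor exists provided that $\alpha_{d-1}>h$. Here $\alpha_q$ is the decay rate of moments far from the origin, weighted by the $q$-th power of the distortion of the flow, and $h$ is at most the topological entropy of the law dynamics. The criterion is optimal: it fails if equality is allowed, and it fails if $d-1$ is replaced by a smaller number. In particular, a Lyapunov function does not guarantee a random attractor, even for a single linear noise.
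\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the McKean-Vlasov stochastic differential equation (SDE) on $\R^d$
\begin{equation}\label{MV}
\rmd Y_t=b(Y_t,\sL_{Y_t})\,\rmd t+\sigma(Y_t,\sL_{Y_t})\,\rmd W_t,
\end{equation}
in which $W$ is an $m$-dimensional Brownian motion and $\sL_{Y_t}$ denotes the law of $Y_t$. It describes one particle in an infinite, weakly interacting population \cite{Sz}. Law-dependent diffusion coefficients occur, for instance, in the Landau equation and in the ensemble Kalman sampler; see \cite{GGH25}.

The solutions of \eqref{MV} do not form a flow on $\R^d$. To use the theory of random dynamical systems (RDS) and random attractors \cite{Ar,CF,FS}, one writes $P_t^*\mu:=\sL_{Y_t}$ when $\sL_{Y_0}=\mu$, and lets these laws drive the equation
\begin{equation}\label{dec}
\rmd X_t=b(X_t,P_t^*\mu)\,\rmd t+\sigma(X_t,P_t^*\mu)\,\rmd W_t,\qquad X_0=x.
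\end{equation}
The candidate for an RDS is then $\Phi(t,\omega)(\mu,x)=(P_t^*\mu,X_t(\omega))$.

Random attractors for $\Phi$ were introduced by Cheng, Cheng and Liu \cite{CCL}. Their finite-dimensional result \cite[Theorem 2.12]{CCL} gives an attractor on $\cP^*\times\R^d$, where $\cP^*$ is the global attractor of $P_t^*$. Its proof conjugates \eqref{dec} to a random ODE, following Imkeller and Schmalfuss \cite{IS}. This requires $\sigma$ to be independent of the law and to have commuting columns (condition (C1) there). Besides the natural Lyapunov condition (C4), it also requires a second Lyapunov condition (C7) for the conjugated equation. Liu and Li \cite{LL} have since treated reaction-diffusion equations on $\R^n$ with additive noise. For law-dependent noise, Gess, Gvalani and Hu constructed $\Phi$ by rough path methods \cite{GGH25}, and studied weak point attractors when the law converges \cite{GGH26}. Without law dependence, attractors for general noise are obtained in \cite{DS,DJ}, and recent examples without a set attractor are given in \cite{CES}. We know of no earlier result on pullback set attractors for \eqref{MV} with law-dependent or non-commutative noise.

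We remove both restrictions on the noise, and we find what takes the place of (C7). When the dissipation has higher order than the noise, nothing is needed in its place (Theorem \ref{thmSub}). When both are linear, a new obstruction appears. An attractor has to attract all pairs $(\mu,x)$ along one noise path, including pairs chosen with knowledge of the future of that path. A given trajectory far from the origin fails to descend during a time $t$ with probability at most about $\rme^{-\alpha_0t}$. However, one may choose among about $\rme^{ht}$ essentially different curves of laws, and among a $(d-1)$-dimensional sphere of directions. Our main result, Theorem \ref{thmCrit}, states that the attractor exists if
\[
\alpha_{d-1}>h .
\]
Theorem \ref{thmSharp} shows that neither the strict inequality nor the index $d-1$ can be improved, and that (C7) cannot simply be deleted from \cite[Theorem 2.12]{CCL}. Our attractors attract all bounded sets of initial laws, and not only $\cP^*$.

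As in \cite{GGH25}, we solve \eqref{dec} pathwise. We assume only Lipschitz dependence on the law, so the obvious time regularity of $\sigma(x,P_t^*\mu)$ is H\"older $1/2$, which is just too little. An entropy dissipation argument (Lemma \ref{lemVar}) supplies the missing regularity. The rough path estimates follow Davie \cite{Da} and the remainder technique of \cite{DGHT}. Controlling the image of a sphere by moments of the derivative flow is an idea of Li \cite{Li}; see \cite{DS} for related chaining arguments. Our examples use the median splitting of Horstein's feedback code \cite{Ho} and the conformal Brownian flow on the sphere \cite{Ba}.

Section \ref{secMain} states the results. Section \ref{secGen} proves a general criterion, Section \ref{secEx} verifies it for \eqref{MV}, and Section \ref{secSharp} constructs the counterexamples. The Appendix contains the rough path estimates.

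{\bf Notation.} We write $\jb x:=(1+|x|^2)^{1/2}$, use the Hilbert-Schmidt norm for matrices, and let $D$ denote differentiation in $x$. For $r>2$, the space $\cP_r$ of laws on $\R^d$ with finite $r$-th moment carries the Wasserstein metric $\cW_2$. The sets $\cP_{r,K}:=\{\mu:\mu(|\cdot|^r)\le K\}$ are $\cW_2$-compact, and their subsets are called \emph{bounded}. We put
\[
\cL_\mu f:=b(\cdot,\mu)\cdot\nabla f+\tfrac12{\rm tr}\big(\sigma\sigma^T(\cdot,\mu)D^2f\big).
\]
A \emph{control} is a continuous superadditive function $w(s,t)\ge0$, $s\le t$, with $w(t,t)=0$. The positive constants $c,C$ may vary from line to line.

\section{Main results}\label{secMain}

Fix exponents $0\le\kappa\le1\le\beta$ and $r>4$ with $r\ge2\beta$. Our standing assumptions are the following.
\begin{itemize}
\item[\bf(A1)] For every $K$ there is $C_K$ such that, for $\mu,\nu\in\cP_{r,K}$ and $x,y\in\R^d$,
\begin{gather*}
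(x-y)\cdot(b(x,\mu)-b(y,\mu))\le C_K|x-y|^2,\qquad |D\sigma(x,\mu)|\le C_K,\\
|b(x,\mu)|\le C_K\jb x^\beta,\qquad |b(x,\mu)-b(x,\nu)|\le C_K\jb x^\beta\cW_2(\mu,\nu),\\
|\sigma(x,\mu)|\le C_K\jb x^\kappa,\qquad |\sigma(x,\mu)-\sigma(x,\nu)|\le C_K\jb x^\kappa\cW_2(\mu,\nu).
\end{gather*}
On each ball, $b(\cdot,\mu)$ is Lipschitz and $\sigma(\cdot,\mu)$ has bounded derivatives of every order, uniformly in $\mu\in\cP_{r,K}$.
\item[\bf(A2)] $\cL_\mu|x|^r\le C(1+|x|^r+\mu(|\cdot|^r))$ for all $x\in\R^d$ and $\mu\in\cP_r$.
\end{itemize}
By Lemma \ref{lemLaw}, $P_t^*$ is then a semiflow on $\cP_r$. We assume that it is dissipative.
\begin{itemize}
\item[\bf(A3)] There is $K_0$ such that, for every $K$, $P_t^*\cP_{r,K}\subset\cP_{r,K_0}$ for all large $t$.
\end{itemize}
Both (A2) and (A3) follow from the Lyapunov condition
\begin{itemize}
\item[\bf(A3$'$)] $\cL_\mu|x|^r\le-a_1|x|^r+a_2\mu(|\cdot|^r)+a_3$, with constants $a_1>a_2\ge0$ and $a_3\ge0$.
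\end{itemize}
The closure $\cB$ of $\bigcup_{t\ge0}P_t^*\cP_{r,K_0}$ is bounded, compact, forward invariant and absorbing. Hence $\cP^*:=\bigcap_{t\ge0}P_t^*\cB$ is the global attractor of $P_t^*$.

\subsection{General results}

Let $\Omega$ be the set of two-sided rough paths $\omega=(W_{st},\mW_{st})_{s\le t}$ over $\R^m$ that are locally $\eta$-H\"older for every $\eta<1/2$ and satisfy $\mW_{st}+\mW_{st}^T=W_{st}\otimes W_{st}-(t-s)I$. Let $\mP$ be the law of Brownian motion together with its iterated It\^o integrals, and let $(\theta_u\omega)_{st}:=\omega_{s+u,t+u}$. This is a metric dynamical system with independent increments, so $\theta_1$ is ergodic; cf.\ \cite{BRS}. For an exponent $\eta\in(1/3,1/2)$ to be fixed later, define the integrable random variable
\[
\xi(\omega):=1+\sup_{0\le s<t\le1}\frac{|W_{st}|^{1/\eta}+|\mW_{st}|^{1/(2\eta)}}{t-s}.
\]

We say that \eqref{dec} \emph{generates an RDS} if there is a measurable map $\varphi(t,\omega,\mu,x)$ with the following properties. For each $(\mu,x)$ it is a version of the solution of \eqref{dec}. For each $\omega$ and $K$ it is continuous on $\R_+\times\cP_{r,K}\times\R^d$. Finally, $\Phi(t,\omega)(\mu,x):=(P_t^*\mu,\varphi(t,\omega,\mu,x))$ satisfies $\Phi(t+s,\omega)=\Phi(t,\theta_s\omega)\Phi(s,\omega)$ and $\Phi(0,\omega)={\rm Id}$ for all $s,t\ge0$ and all $\omega$. We abbreviate $\varphi_{s,t}(\omega,\mu,x):=\varphi(t-s,\theta_s\omega,\mu,x)$.

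\begin{de}
Let $\sD$ consist of the families $D(\omega)\subset\cP_{r,K}\times\{|x|\le R(\omega)\}$, where $K$ is a constant and $\log^+R(\theta_{-t}\omega)=o(t)$ as $t\to\infty$. A \emph{random attractor} is a compact random set $\sA\in\sD$ such that $\Phi(t,\omega)\sA(\omega)=\sA(\theta_t\omega)$ for $t\ge0$ and
\[
\lim_{t\to\infty}\dist\big(\Phi(t,\theta_{-t}\omega)D(\theta_{-t}\omega),\sA(\omega)\big)=0,\qquad D\in\sD.
\]
Here $\dist$ is the Hausdorff semidistance, and $\omega$ ranges over a fixed invariant set of full measure.
\end{de}

\begin{prop}\label{propGen}
Assume {\rm(A1)--(A3)}, and suppose that \eqref{dec} generates an RDS with the following two properties.
\begin{itemize}
\item[\bf(G1)] For every $K$ there is $C_K$ such that $\jb{\varphi_{s,t}(\omega,\mu,x)}\le\rme^{C_K\xi(\omega)}\jb x$ for all $0\le s\le t\le1$, $\omega\in\Omega$, $\mu\in\cP_{r,K}$ and $x\in\R^d$.
\item[\bf(G2)] There are $T\in\N$, $\lambda,R_1>0$ and a set $\cN=P_{t_0}^*\cB$ such that almost surely, for all large $n$,
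\[
\min_{-nT\le t\le0}\jb{\varphi_{-nT,t}(\omega,\mu,x)}\le R_1\qquad\text{for all }\mu\in\cN,\ \jb x\le\rme^{\lambda n}.
\]
\end{itemize}
Then $\Phi$ has a unique random attractor $\sA$. Its sections $\cA(\omega,\mu):=\{x:(\mu,x)\in\sA(\omega)\}$, $\mu\in\cP^*$, form a random attractor of $\varphi$ in the sense of \cite{CCL}. That is, they are nonempty compact random sets and, with $\nu$ ranging over $\{\nu\in\cP^*:P_t^*\nu=\mu\}$,
\begin{gather*}
\bigcup_\nu\varphi_{-t,0}\big(\omega,\nu,\cA(\theta_{-t}\omega,\nu)\big)=\cA(\omega,\mu),\\
\lim_{t\to\infty}\ \sup_\nu\ \sup_{|x|\le R_t}\dist\big(\varphi_{-t,0}(\omega,\nu,x),\cA(\omega,\mu)\big)=0\quad\text{whenever }\log^+R_t=o(t).
\end{gather*}
\end{prop}

\subsection{Random attractors for subcritical noise}

We first let the dissipation have higher order than the noise.
\begin{itemize}
\item[\bf(A4)] $\kappa<\beta$, and there is $N\ge1$ such that for every $K$ there are $c_K,C_K>0$ with
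\[
x\cdot b(x,\mu)\le-c_K|x|^{1+\beta}+C_K,\qquad|D^2\sigma(x,\mu)|\le C_K\jb x^{N-1},\qquad\mu\in\cP_{r,K}.
\]
\end{itemize}

\begin{thm}\label{thmSub}
Under {\rm(A1)--(A4)}, equation \eqref{dec} generates an RDS, and the conclusions of Proposition \ref{propGen} hold.
\end{thm}

\begin{exam}
Let $a\in\R$, and let $k:\R^d\to\R^{d\times m}$ be any smooth map whose derivatives of order at least one are bounded. The coefficients
\[
b(x,\mu)=x-|x|^2x-a\int(x-y)\,\mu(\rmd y),\qquad\sigma(x,\mu)=\int k(x-y)\,\mu(\rmd y)
\]
satisfy (A1), (A3$'$) and (A4) with $\kappa=1$, $\beta=3$ and $r=6$. So a random attractor exists, whatever the strength of the interaction and of the noise.
\end{exam}

\subsection{Random attractors for critical noise}

We now let both coefficients grow linearly.
\begin{itemize}
\item[\bf(A5)] $\kappa=\beta=1$. For every $K$, uniformly in $\mu\in\cP_{r,K}$, the map $b(\cdot,\mu)$ is globally Lipschitz and
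\begin{equation}\label{symb}
|D^k\sigma(x,\mu)|\le C_{K,k}\jb x^{1-k},\qquad k\ge1.
\end{equation}
\end{itemize}

The criterion compares two numbers. The first measures the complexity of the law dynamics as seen by a distant particle. Define the pseudometric
\[
d_\infty(\mu,\nu):=\limsup_{|x|\to\infty}\frac{|b(x,\mu)-b(x,\nu)|+|\sigma(x,\mu)-\sigma(x,\nu)|}{|x|}.
\]
Call $S\subset\cP^*$ \emph{$(t,\eps)$-spanning} if for each $\mu\in\cP^*$ there is $\nu\in S$ with $\sup_{s\le t}d_\infty(P_s^*\mu,P_s^*\nu)<\eps$. Let $n(t,\eps)$ be the least size of such a set, and put
\[
h:=\sup_{\eps>0}\limsup_{t\to\infty}\frac1t\log n(t,\eps).
\]
With $\cW_2$ in place of $d_\infty$, this is the topological entropy $h_{\rm top}$ of $P_t^*$ on $\cP^*$. Since $d_\infty\le C\cW_2$ on $\cB$, we have $h\le h_{\rm top}$.

The second number is a moment Lyapunov exponent at infinity. Under (A5) we shall see that \eqref{dec} generates an RDS and that $X_t=\varphi(t,\omega,\mu,x)$ is locally Lipschitz in $x$. So $DX_t$ exists almost surely for almost every $x$. For $p>0$ and $q\ge0$ set
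\begin{gather*}
\rho_t:=\frac{\jb{X_t}}{\jb x},\qquad\zeta_t:=1+\frac{|DX_t|}{\rho_t},\qquad
M_{p,q}(t):=\lim_{R\to\infty}\ \sup_{\mu\in\cP^*}\ \operatorname*{ess\,sup}_{|x|\ge R}\ \mE\big[\rho_t^p\zeta_t^q\big],\\
\alpha_q:=\sup_{p>0}\ \liminf_{t\to\infty}\Big(-\frac1t\log M_{p,q}(t)\Big).
\end{gather*}
The suprema over $\mu$ and $x$ stand outside the expectation, so $\alpha_q$ can be estimated by It\^o's formula. For instance, (A3$'$) gives $\alpha_0\ge a_1$.

\begin{thm}\label{thmCrit}
Under {\rm(A1)--(A3)} and {\rm(A5)}, equation \eqref{dec} generates an RDS. If $\alpha_{d-1}>h$, then the conclusions of Proposition \ref{propGen} hold.
\end{thm}

\begin{rem}
If $b$ and $\sigma$ are globally Lipschitz in $(x,\mu)$, then $d_\infty=0$ and so $h=0$. By the variational principle \cite{Wa}, $h=0$ also holds if every orbit in $\cP^*$ approaches the set of stationary laws.
\end{rem}

\begin{cor}\label{corExp}
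Assume {\rm(A1)--(A3)} and {\rm(A5)}. Let $p\ge\max\{2,d-1\}$, $a>0$ and $L\ge-a$ be such that, for all $\mu\in\cP^*$ and $x,y\in\R^d$,
\begin{gather*}
x\cdot b(x,\mu)+\tfrac{p-1}2|\sigma(x,\mu)|^2\le-a|x|^2+C,\\
(x-y)\cdot(b(x,\mu)-b(y,\mu))+\tfrac{p-1}2|\sigma(x,\mu)-\sigma(y,\mu)|^2\le L|x-y|^2.
\end{gather*}
If $pa>h+(d-1)(a+L)$, then the conclusions of Proposition \ref{propGen} hold.
\end{cor}

\begin{cor}\label{corOne}
Let $d=1$, and let $\sigma$ be independent of the law and satisfy \eqref{symb}. Under {\rm(A1)} and {\rm(A3$'$)} alone, \eqref{dec} generates an RDS, and the conclusions of Proposition \ref{propGen} hold.
\end{cor}

Corollary \ref{corOne}, with $\beta=3$ and $r=8$, covers \cite[Example 2.13]{CCL} without any use of (C7).

\subsection{Optimality}

\begin{thm}\label{thmSharp}
In each of the following cases there is an equation which satisfies {\rm(A1)--(A3)} and {\rm(A5)}, has the stated properties, and has no random attractor.
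\begin{itemize}
\item[(i)] Given $d\ge10$ and $h_0>0$: $\alpha_q=h=h_{\rm top}=h_0$ for all $q\ge d-1$. Moreover $m=1$, $\sigma$ is linear and independent of the law, and conditions {\rm(C1)--(C6)} of \cite{CCL} hold.
\item[(ii)] Given $d\ge2$ and $0\le q<d-1$: $\alpha_q>0=h=h_{\rm top}$. Moreover the coefficients are smooth and independent of the law, {\rm(A3$'$)} holds, and $x\cdot b(x)\le-c|x|^2$.
\end{itemize}
\end{thm}

\begin{rem}
Part (ii) also shows that Theorem \ref{thmSub} fails for $\kappa=\beta$. Optimality is meant in the sense of Theorem \ref{thmSharp}: we do not claim that $\alpha_{d-1}>h$ is necessary for each individual equation. Our growth assumptions do not cover every equation satisfying (C1)--(C7) of \cite{CCL}, and we do not address the SPDE results of that paper.
\end{rem}

\section{Proof of Proposition \ref{propGen}}\label{secGen}

\begin{proof}
Chen's relation gives $\xi(\theta_s\omega)\le C(\xi(\omega)+\xi(\theta_1\omega))$ for $s\in[0,1]$. By the Borel-Cantelli lemma we may therefore restrict to the invariant set of full measure on which $\xi(\theta_t\omega)=o(|t|)$.

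{\bf Step 1.} Call a sequence $(t_n,\mu_n,x_n)$ \emph{admissible} if $t_n\to\infty$, the set $\{\mu_n\}$ is bounded and $\log\jb{x_n}=o(t_n)$. Let $\Gamma(\omega)$ be the supremum of $\limsup_n\jb{\varphi_{-t_n,0}(\omega,\mu_n,x_n)}$ over all admissible sequences. By (G1), following each trajectory for a bounded time turns an admissible sequence into another one with the same endpoints. So we may require $t_n\in T\N$ and $\mu_n\in\cN$. A diagonal argument then gives
\[
\Gamma(\omega)=\inf_{j\ge1}\ \limsup_{n\to\infty}\ \sup\big\{\jb{\varphi_{-nT,0}(\omega,\mu,x)}:\mu\in\cN,\ \jb x\le\rme^{n/j}\big\},
\]
so $\Gamma$ is measurable. The first description, the cocycle property and (G1) on $\cB$ give
\begin{equation}\label{Gam}
\Gamma(\theta_s\omega)\le\rme^{C\xi(\omega)}\Gamma(\omega),\qquad0\le s\le1.
\end{equation}

{\bf Step 2.} We show that $\Gamma<\infty$ almost surely. Choose $n_0(\omega)$ such that, for all $n\ge n_0$, the assertion of (G2) holds and
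\[
R_1\exp\Big(C\sum_{nT<j\le(n+1)T}\xi(\theta_{-j}\omega)\Big)\le\rme^{\lambda n},
\]
where $C$ is the constant of (G1) on $\cB$. Take a trajectory as in (G2) with $n\ge n_0$. Let $-s$ be its last time in $[-nT,0]$ in the ball $\{\jb x\le R_1\}$. Suppose that $kT<s\le(k+1)T$ with $k\ge n_0$. By (G1) and the forward invariance of $\cN$, the trajectory lies in $\cN\times\{\jb x\le\rme^{\lambda k}\}$ at time $-kT$. By (G2) it visits the ball again, which is a contradiction. Hence $s\le n_0T$, and $\Gamma\le R_1\exp(C\sum_{j=1}^{n_0T}\xi(\theta_{-j}\omega))$.

{\bf Step 3.} Let $f:=\log\Gamma\ge0$ and $g:=f\circ\theta_1-f$. By \eqref{Gam}, $g^+$ is integrable. Birkhoff's theorem shows that $(f\circ\theta_n-f)/n\to\mE g\in[-\infty,\infty)$ almost surely as $n\to\pm\infty$. The left side tends to $0$ in probability, so $\mE g=0$. Using \eqref{Gam} once more, the invariant set on which $f(\theta_t\omega)=o(|t|)$ has full measure, and $\Gamma$ is finite on it. We restrict to this set.

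{\bf Step 4.} The compact random set $\cK(\omega):=\cB\times\{\jb x\le\Gamma(\omega)+1\}$ belongs to $\sD$. By the definition of $\Gamma$ it pullback absorbs every $D\in\sD$. A continuous RDS on a Polish space, with a compact absorbing random set in an inclusion-closed universe, has a random attractor in that universe \cite{FS}. Applied on $\cB\times\R^d$, this gives an invariant compact random set $\sA\subset\cK$ that attracts $\cK$. For $D\in\sD$, fixed $s$ and large $t$,
\[
\Phi(t,\theta_{-t}\omega)D(\theta_{-t}\omega)\subset\Phi(s,\theta_{-s}\omega)\cK(\theta_{-s}\omega),
\]
so $\sA$ attracts $D$. Two attractors are invariant and attract each other, hence they coincide.

For the sections we argue as in \cite{CCL,LL}. They are compact, and they are measurable because $\cA(\omega,\mu)$ meets a closed set $F$ exactly when $\sA(\omega)$ meets $\{\mu\}\times F$. Invariance of $\sA$ gives $\sA\subset\cP^*\times\R^d$, and its $\mu$-section is the stated invariance. Let $(t_n,\nu_n,x_n)$ be admissible with $\nu_n\in\cP^*$ and $P_{t_n}^*\nu_n=\mu$; such $\nu_n$ exist because $\cP^*$ is invariant. Then $(\mu,\varphi_{-t_n,0}(\omega,\nu_n,x_n))$ approaches $\sA(\omega)$, so every subsequence has a limit point in $\{\mu\}\times\cA(\omega,\mu)$. This proves nonemptiness and attraction.
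\end{proof}

\section{Proof of the existence results}\label{secEx}

\subsection{The semiflow of laws}

\begin{lem}\label{lemLaw}
Assume {\rm(A1)} and {\rm(A2)}. For each initial law in $\cP_r$, equation \eqref{MV} has a unique solution with locally bounded $r$-th moments, and $P_t^*$ is a semiflow. For $t\le T$ and $\mu,\nu\in\cP_{r,K}$, the laws $P_t^*\mu$ stay in a bounded set, are continuous in $t$, and satisfy $\cW_2(P_t^*\mu,P_t^*\nu)\le C_{K,T}\cW_2(\mu,\nu)$. Condition {\rm(A3$'$)} implies {\rm(A3)}.
\end{lem}

\begin{proof}
Let $k'=C(1+2k)$ and $k(0)=K$, with $C$ from (A2). Given a continuous curve $\nu_t\in\cP_{r,k(t)}$, $t\le T$, the SDE with coefficients $b(\cdot,\nu_t)$, $\sigma(\cdot,\nu_t)$ and initial law in $\cP_{r,K}$ has a unique solution $Y^\nu$. It\^o's formula, localization and Gronwall's lemma give $\mE|Y_t^\nu|^r\le k(t)$. Since $r\ge2\beta$, (A1) shows that $\Delta:=Y^\nu-Y^{\nu'}$ satisfies
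\[
\mE|\Delta_t|^2\le\mE|\Delta_0|^2+C_{K,T}\int_0^t\big(\mE|\Delta_s|^2+\cW_2(\nu_s,\nu_s')^2\big)\rmd s.
\]
So $\nu\mapsto\sL_{Y^\nu}$ is a contraction for the metric $\sup_t\rme^{-\lambda t}\cW_2(\nu_t,\nu_t')$ when $\lambda$ is large. The same inequality gives uniqueness, hence the semiflow property, and the Lipschitz bound. Under (A3$'$), It\^o's formula for $\rme^{a_1t}|Y_t|^r$ and Gronwall's lemma give $\mE|Y_t|^r\le\rme^{-(a_1-a_2)t}K+a_3/(a_1-a_2)$.
\end{proof}

The next lemma needs no ellipticity.

\begin{lem}\label{lemVar}
Assume {\rm(A1)} and {\rm(A2)}. There is $\varrho=\varrho(r)\in(1,2)$ such that, for every $K$, the $\varrho$-variation of $[0,1]\ni t\mapsto P_t^*\mu$ in $\cW_2$ is bounded uniformly in $\mu\in\cP_{r,K}$.
\end{lem}

\begin{proof}
Write $\mu_t=P_t^*\mu$, $b_t=b(\cdot,\mu_t)$, $\sigma_t=\sigma(\cdot,\mu_t)$ and $a_t=\sigma_t\sigma_t^T$. Let $\eps\in(0,1]$, and let $G$ be a standard Gaussian vector independent of $Y$. Put $Z_t:=Y_t+\eps G$ and $\bar G_t:=\mE[G\,|\,Z_t]$. The density $p_t$ of $Z_t$ is smooth and positive, and $\nabla\log p_t(Z_t)=-\bar G_t/\eps$. It\^o's formula and Gaussian integration by parts give $\partial_tp_t+{\rm div}(p_tV_t)=0$, where
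\begin{equation}\label{vel}
V_t(Z_t)=\mE\Big[b_t(Y_t)+\frac1{2\eps}a_t(Y_t)G\,\Big|\,Z_t\Big]=\frac1{2\eps}a_t(Z_t)\bar G_t+O_{L^2}(1).
\end{equation}
The second equality uses $r\ge2\beta$ and $|a_t(Y_t)-a_t(Z_t)|\le C\eps|G|(\jb{Y_t}+\jb{Z_t})$.

The entropy $H_t:=-\int p_t\log p_t$ is at least that of $\eps G$, and at most that of a Gaussian with the same second moment. So $d\log\eps\le H_t\le C$. Jensen's inequality gives $|\log p_t(z)|\le C_\eps\jb z^2$. Moreover $\int\jb z^2(|p_tV_t|+|\partial_tp_t|)\rmd z\le C_\eps$, because $b_t(Y_t)$, $a_t(Y_t)$ and $|Y_t|^2$ are bounded in $L^2$. We may therefore differentiate and integrate by parts:
\[
H_t'=\frac1\eps\mE\big[V_t(Z_t)\cdot\bar G_t\big]\ge\frac1{2\eps^2}\mE|\sigma_t(Z_t)^T\bar G_t|^2-\frac C\eps .
\]
Integration yields $\int_0^1\mE|\sigma_t(Z_t)^T\bar G_t|^2\rmd t\le C\eps$. By the Cauchy-Schwarz inequality, $a_t(Z_t)\bar G_t$ has norm at most $C\eps^{1/2}$ in $L^1(\rmd t\otimes\mP)$. It is bounded in $L^s(\rmd t\otimes\mP)$ for $2<s<r/2$. Hence its $L^2$ norm is at most $C\eps^\delta$ for some $\delta=\delta(r)\in(0,1)$, and \eqref{vel} gives
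\[
\int_0^1\|V_t\|_{L^2(p_t)}^2\rmd t\le C\eps^{2\delta-2}.
\]

A solution of the continuity equation satisfies $\cW_2(p_s,p_t)\le\int_s^t\|V_u\|_{L^2(p_u)}\rmd u$ \cite[Theorem 8.3.1]{AGS}. Also $\cW_2(p_t,\mu_t)\le\sqrt d\,\eps$. For $\tau=2^{-n}$ and $\eps^{2-\delta}=\tau$ we obtain
\[
\sum_{i<2^n}\cW_2(\mu_{i\tau},\mu_{(i+1)\tau})^2\le C\big(\eps^2/\tau+\tau\eps^{2\delta-2}\big)\le C\tau^{\delta/2}.
\]
Let $1/\varrho=1/2+\delta/8$. By H\"older's inequality, $S_n:=(\sum_i\cW_2(\mu_{i\tau},\mu_{(i+1)\tau})^\varrho)^{1/\varrho}\le C2^{-n\delta/8}$. Up to its endpoints, every interval is a union of non-overlapping dyadic intervals, at most two of each length. By Minkowski's inequality the $\varrho$-variation is at most $2\sum_nS_n\le C$.
\end{proof}

\subsection{Construction of the RDS and proof of Theorem \ref{thmSub}}

Fix $\gamma\in(0,1/2]$ with $(1+\gamma)\varrho<2$. Under (A4) require also $\kappa+3N\gamma<\beta$. Then fix $\eta\in(\frac1{2+\gamma},\frac12)$, so that
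\begin{equation}\label{expo}
\vartheta:=(2+\gamma)\eta>1,\qquad(1+\gamma)\eta<1/\varrho .
\end{equation}
Let $\mu\in\cP_{r,K}$ and $\mu_t=P_t^*\mu$. Let $v(s,t)$ be the $\varrho$-th power of the $\varrho$-variation of this curve on $[s,t]$. It is a control, and $v(0,1)\le C_K$. After multiplication by a smooth cutoff in $x$, the pair $(b(\cdot,\mu_t),\sigma(\cdot,\mu_t))$ is regular in the sense of the Appendix. By Lemma \ref{lemRDE}, for every $\omega$ and $x$ equation \eqref{dec} has a unique pathwise solution $X$, defined until it leaves every ball.

\begin{lem}\label{lemGrow}
The following bounds hold on the part of $[0,1]$ where $X$ is defined, with constants independent of $\omega$, $x$ and $\mu\in\cP_{r,K}$.
\begin{itemize}
\item[(i)] Under {\rm(A5)}, $\rme^{-C\xi}\le\jb{X_t}/\jb x\le\rme^{C\xi}$.
\item[(ii)] Under {\rm(A4)}, put $R_*:=C\xi^{1/(\beta-\kappa-3N\gamma)}$. If $|X|\ge R\ge R_*$ on $[s,t]$, then
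\begin{equation}\label{descent}
\log\frac{|X_t|}{|X_s|}\le-cR^{\beta-1}(t-s)+CR^{\kappa-1}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $O:=\{|y|\le1/2\}$ and $w(s,t):=\xi\cdot(t-s)+v(s,t)$.

(i) Fix $s$ and put $U_t:=(X_t-X_s)/\jb{X_s}$. By (A1) and \eqref{symb}, the equation for $U$ satisfies the hypotheses of Lemma \ref{lemApr} on $O$, with $H=C$ and the control $Cw$. Apply that lemma up to the exit time from $O$. It gives $|U_t|\le1/4$ as long as $w(s,t)\le c$, so no exit occurs and $\jb X$ changes by a factor of at most $2$. Since $w(0,1)\le C\xi$, at most $C\xi$ such steps cover $[0,1]$.

(ii) Fix $s$ with $\Lambda:=|X_s|$ large, and put $U_t:=\Lambda^{-\kappa}(X_t-X_s)$. On $O$, the drift of $U$ is at most $C\Lambda^{\beta-\kappa}$, and its diffusion coefficient $f_t$ satisfies
\[
\|f_t\|+\|Df_t\|\le C,\qquad\|D^2f_t\|\le C\Lambda^N,\qquad\|f_t-f_u\|\le Cv(u,t)^{1/\varrho}.
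\]
Interpolation gives $[Df_t]_\gamma\le C\Lambda^{N\gamma}$ and, for $v=v(u,t)\le1$,
\[
\|Df_t-Df_u\|\le C\min\{1,(\Lambda^Nv^{1/\varrho})^{1/2}\}\le C\Lambda^{N\gamma}v^{\gamma\eta}.
\]
The equation is unchanged if $(f,W,\mW)$ is replaced by $(\Lambda^{-N\gamma}f,\Lambda^{N\gamma}W,\Lambda^{2N\gamma}\mW)$. As $1/\eta<3$, Lemma \ref{lemApr} then applies with $H=C$ and the control $C(w_1+w_2)$, where
\[
w_1:=\Lambda^{\beta-\kappa}(t-s),\qquad w_2:=\Lambda^{3N\gamma}\xi\cdot(t-s)+v(s,t).
\]
Let $\eps$ be a small constant. As long as $w_1+w_2\le\eps$, we get $|U_t|\le C\eps^\eta<1/2$ and
\[
U_t=\Lambda^{-\kappa}\int_s^tb(X_u,\mu_u)\,\rmd u+O(w_2^\eta+\eps^\vartheta).
\]
In particular $|X_u-X_s|\le C\eps^\eta\Lambda$. So (A4) gives $X_s\cdot b(X_u,\mu_u)\le-2c\Lambda^{1+\beta}$, with $c$ independent of small $\eps$. Also $|U_t|^2\le C(w_2^\eta+\eps^\vartheta)$. Hence
\begin{equation}\label{step}
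\log\frac{|X_t|}\Lambda\le\frac{|X_t|^2-\Lambda^2}{2\Lambda^2}\le\Lambda^{\kappa-1}\big(-2cw_1+Cw_2^\eta+C\eps^\vartheta\big).
\end{equation}
Fix $\eps$ with $C\eps^\vartheta\le c\eps/2$. Young's inequality gives $Cw_2^\eta\le c\eps/2+C'w_2$. For a full step, that is, when $w_1+w_2=\eps$, the right side of \eqref{step} is thus at most $\Lambda^{\kappa-1}(-cw_1+C''w_2)$. If $\Lambda\ge R\ge R_*$, this is at most
\[
-\tfrac c2R^{\beta-1}(t-s)+C''R^{\kappa-1}v(s,t).
\]
For an incomplete step, \eqref{step} is at most $-2cR^{\beta-1}(t-s)+CR^{\kappa-1}$. Since $X$ is bounded on compact intervals, the interval in (ii) splits into finitely many full steps and one incomplete step. Summing proves \eqref{descent}.
\end{proof}

Under (A4), \eqref{descent} gives $|X_t|\le C\max\{|x|,R_*\}$ for $t\le1$. Thus under (A4) or (A5) no solution explodes, and we put $\varphi(t,\omega,\mu,x):=X_t$. The estimates use the driver only on the time interval concerned, so (G1) holds. The notion of solution is preserved by restriction and by time shifts, so uniqueness gives the cocycle property. Lemmas \ref{lemLaw} and \ref{lemRDE}, applied after a cutoff, give continuity, measurability and agreement with the It\^o solution. Hence \eqref{dec} generates an RDS. Lemma \ref{lemRDE} also shows that $x\mapsto\varphi(t,\omega,\mu,x)$ is injective and locally Lipschitz.

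\begin{proof}[Proof of Theorem \ref{thmSub}]
It remains to check (G2). We take $T=1$ and $\cN=\cB$. Since $\beta>1$ or $\kappa<1$, the right side of \eqref{descent} with $t-s=1$ is at most $-c/2$ for all large $R$. Consider a trajectory with $|X|\ge R$ on $[-n,0]$. By \eqref{descent} and (G1), the increment of $\log|X|$ over $[-j,1-j]$ is at most $\chi(\theta_{-j}\omega)$, where
\[
\chi:=-\tfrac c2\,1_{\{R_*\le R\}}+C\xi\,1_{\{R_*>R\}}.
\]
Fix $R\ge1$ so large that $\mE\chi<-c/4$. Almost surely, $\sum_{j=1}^n\chi(\theta_{-j}\omega)\le-cn/4$ for all large $n$. For these $n$, no such trajectory can start in $\{\jb x\le\rme^{cn/8}\}$. This is (G2).
\end{proof}

\subsection{Proof of Theorem \ref{thmCrit}}

\begin{proof}
Again only (G2) remains. It\^o's formula gives $\mE\rho_t^k\le\rme^{C_kt}$ for all real $k$. For $k\ge2$ it gives $\mE|X_t^x-X_t^y|^k\le\rme^{C_kt}|x-y|^k$. By Fatou's lemma and H\"older's inequality,
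\begin{equation}\label{crude}
\mE[\rho_t^p\zeta_t^q]\le C_{p,q}\,\rme^{C_{p,q}t}\qquad\text{for all }\mu\in\cP^*\text{ and almost all }x.
\end{equation}
Fix numbers $h<h_1<h_2<h_3<\alpha_{d-1}$.

{\bf Step 1: one law.} Choose $p$ such that $M_{p,d-1}(t)$ decays at a rate larger than $h_3$. H\"older's inequality gives $M_{p,d-1+\epsilon}\le M_{p,d-1}^{1-\epsilon}M_{p,d}^\epsilon$. So by \eqref{crude} there is $k>d-1$ with $M_{p,k}(T)\le\rme^{-h_3T}$ for all large $T$.

Let $\nu\in\cP^*$ be the initial law. On a sphere $\{x=s\Theta:\Theta\in\mS^{d-1}\}$, consider the Lipschitz function $u(\Theta):=\rho_T^{p/k}$. Wherever $DX_T$ exists, $|\nabla u|\le\frac pk\rho_T^{p/k}\zeta_T$. Morrey's inequality reads
\[
\max u^k\le C\int_{\mS^{d-1}}\big(u^k+|\nabla u|^k\big);
\]
for $d=1$ it holds trivially without the gradient. By Fubini's theorem, $\mE\max_{|x|=s}\rho_T^p\le C_*\rme^{-h_3T}$ for almost every large $s$, where $C_*=C_*(d,p,k)$. Fatou's lemma extends this to every large $s$. The map $x\mapsto X_T$ is continuous and injective, hence open by invariance of domain. So the maximum of $|X_T|$ over a ball is attained on its boundary. Therefore
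\begin{equation}\label{onelaw}
\mE\sup_{\jb x\le R}\jb{\varphi(T,\cdot,\nu,x)}^p\le C_*\rme^{-h_3T}R^p,\qquad\nu\in\cP^*,\ R\ge R_0(T).
\end{equation}
Fix $T\in\N$ so large that \eqref{onelaw} holds and $2^pC_*\rme^{-h_3T}\le\frac13\rme^{-h_2T}$. Then fix $\lambda>0$ with $2p\lambda<(h_2-h_1)T$.

{\bf Step 2: nearby laws.} By Lemma \ref{lemGrow}(i), $\rme^{-\Xi}\le\rho_t\le\rme^\Xi$ for $t\le T$ and all initial laws in $\cB$, where $\Xi:=C\sum_{0\le j<T}\xi\circ\theta_j$. Fix a number $\Xi_0$ so large that
\[
\mP(\Xi>\Xi_0)\le\tfrac13\rme^{-h_2T},\qquad\mE\chi<\lambda,\qquad\text{where }\chi:=\Xi\,1_{\{\Xi>\Xi_0\}}.
\]
For $\eps>0$ and $\nu\in\cP^*$ define
\begin{gather*}
\mathcal U(\nu):=\Big\{\mu\in\cB:\sup_{t\le T}d_\infty(P_t^*\mu,P_t^*\nu)<\eps\Big\},\\
\Psi(\omega,\nu,R):=\sup\big\{\jb{\varphi(T,\omega,\mu,x)}:\mu\in\mathcal U(\nu),\ \jb x\le R\big\}.
\end{gather*}
As in Step 1, it suffices to take $\jb x=R$ in this supremum.

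Define $d_R$ like $d_\infty$, with $\sup_{|x|\ge R}$ in place of $\limsup$. For $R\ge1$ these pseudometrics are at most $C\cW_2$ on $\cB$, and they decrease to $d_\infty$. By Dini's theorem the convergence is uniform on $\cB\times\cB$.

Let $\Xi\le\Xi_0$, $\mu\in\mathcal U(\nu)$, and $\jb x=R$ with $R$ large. The solutions from $(\mu,x)$ and $(\nu,x)$, divided by $R$, stay in a fixed annulus up to time $T$. Multiply their coefficients $R^{-1}b(R\,\cdot,\cdot)$ and $R^{-1}\sigma(R\,\cdot,\cdot)$ by a cutoff that equals $1$ near this annulus and has compact support in $\R^d\setminus\{0\}$. By (A1) and (A5) we obtain two regular pairs, with bounds independent of $R$, $\mu$ and $\nu$. For $R\ge R_1(\eps)$ their uniform distance is at most $C\eps$. Lemma \ref{lemRDE} gives
\[
|\varphi(T,\omega,\mu,x)-\varphi(T,\omega,\nu,x)|\le C_1\eps^\delta R,
\]
where $C_1$ depends on $T$ and $\Xi_0$ but not on $\eps$. Fix $\eps$ so small that $(2C_1\eps^\delta)^p\le\frac13\rme^{-h_2T}$, and then fix $R_1\ge\max\{R_1(\eps),R_0(T),2\}$. On $\{\Xi>\Xi_0\}$ we have $\rme^{-\chi}\Psi\le R$. Together with \eqref{onelaw}, this yields
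\begin{equation}\label{block}
\mE\big[\rme^{-p\chi}\Psi(\cdot,\nu,R)^p\big]\le\rme^{-h_2T}R^p,\qquad\nu\in\cP^*,\ R\ge R_1.
\end{equation}

{\bf Step 3: counting curves of laws.} Since $h<h_1$, there are $T'\in T\N$ and a $(T',\eps)$-spanning set $S$ with at most $\rme^{h_1T'}$ elements. The set of $\mu\in\cB$ such that $\sup_{t\le T'}d_\infty(P_t^*\mu,P_t^*\nu)<\eps$ for some $\nu\in S$ is a neighbourhood of $\cP^*$ in $\cB$. So it contains $\cN:=P_{t_0}^*\cB$ for some $t_0$. For $\mu\in\cN$ we can apply this to each $P_{iT'}^*\mu\in\cN$.

Consequently, for each $n$ there is a deterministic family $\mathcal S_n$ of at most $\rme^{h_1(nT+T')}$ sequences $(\nu_0,\dots,\nu_{n-1})$ in $\cP^*$ with the following property. For every $\mu\in\cN$, one of these sequences satisfies $P_{jT}^*\mu\in\mathcal U(\nu_j)$ for all $j<n$.

{\bf Step 4: conclusion.} Fix $n$ and a sequence in $\mathcal S_n$, and put $\omega_j:=\theta_{(j-n)T}\omega$. Define
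\[
Z_0:=\rme^{\lambda n},\qquad Z_{j+1}:=\begin{cases}\Psi(\omega_j,\nu_j,Z_j),&Z_j\ge R_1,\\0,&Z_j<R_1.\end{cases}
\]
Both $\chi(\omega_j)$ and $\Psi(\omega_j,\nu_j,\cdot)$ depend only on the noise in the $j$-th time block. By independence and \eqref{block},
\[
\mE\Big[Z_n^p\exp\Big(-p\sum_{j<n}\chi(\omega_j)\Big)\Big]\le\rme^{p\lambda n-h_2nT}.
\]
Markov's inequality and a union bound give
\[
\mP\Big(\sum_{j<n}\chi(\omega_j)\le\lambda n,\ Z_n\ge1\text{ for some sequence in }\mathcal S_n\Big)\le\rme^{h_1T'}\rme^{(2p\lambda-(h_2-h_1)T)n},
\]
which is summable. By the law of large numbers, $\sum_{j<n}\chi(\omega_j)=\sum_{i=1}^n\chi(\theta_{-iT}\omega)\le\lambda n$ for all large $n$. So almost surely, for all large $n$, we have $Z_n<1$ for every sequence in $\mathcal S_n$.

Now suppose that a trajectory starts at time $-nT$ in $\cN\times\{\jb x\le\rme^{\lambda n}\}$ and avoids $\{\jb x\le R_1\}$ up to time $0$. For the sequence given by Step 3, induction yields $R_1<\jb{X_{(j-n)T}}\le Z_j$ for all $j\le n$. This contradicts $Z_n<1$, and (G2) follows.
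\end{proof}

\subsection{Proof of Corollaries \ref{corExp} and \ref{corOne}}

\begin{proof}[Proof of Corollary \ref{corExp}]
It\^o's formula gives $M_{p,0}(t)\le\rme^{-pat}$ and $\mE|X_t^x-X_t^y|^p\le\rme^{pLt}|x-y|^p$. Hence $\mE|DX_t|^p\le C\rme^{pLt}$ for almost every $x$. Let $q=d-1$. Since $\rho_t^p\zeta_t^q=\rho_t^{p-q}(\rho_t+|DX_t|)^q$, H\"older's inequality gives $M_{p,q}(t)\le C\rme^{-(p-q)at+qLt}$. Thus $\alpha_{d-1}\ge pa-(d-1)(a+L)>h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corOne}]
Put
\[
b_0(x):=-\frac{a_1}{2r}x-\frac{r-1}2\,\frac{x|\sigma(x)|^2}{\jb x^2}.
\]
The law-independent pair $(b_0,\sigma)$ satisfies (A1), (A3$'$) and (A5), with $h=0$ and $\alpha_0>0$. By the proof of Theorem \ref{thmCrit}, its flow $\varphi^0$ satisfies (G1) and (G2). By (A3$'$), for each bounded set of laws there is $R_0>0$ such that $xb(x,\mu)<xb_0(x)$ for $|x|\ge R_0$.

Let $X$ be a pathwise solution of \eqref{dec} with $X\ge R_0$ on $[s,t]$, and let $X^0_u:=\varphi^0_{s,u}(\omega,X_s)$. As $\sigma$ does not depend on time, Lemma \ref{lemApr} shows that both remainders over $[u,u']$ are $O((u'-u)^\vartheta)$. So at any time $u<t$ with $X_u=X_u^0$, the difference $X-X^0$ has the negative right derivative $b(X_u,\mu_u)-b_0(X_u)$. Therefore $X\le X^0$ on $[s,t]$. The case $X\le-R_0$ is symmetric.

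Thus $|X|\le|X^0|$ during each excursion outside $(-R_0,R_0)$. This excludes explosion, so \eqref{dec} generates an RDS as before. It also transfers (G1) and (G2) from $\varphi^0$ to $\varphi$, with larger $C_K$ and $R_1$.
\end{proof}

\section{Proof of Theorem \ref{thmSharp}}\label{secSharp}

Put $Z_t(R):=\sup\{|\varphi(t,\omega,\mu,x)|:\mu\in\cP^*,\ |x|\le R\}$. If a random attractor exists, then pullback attraction and the invariance of $\mP$ imply
\begin{equation}\label{tight}
\sup_{R>0}\ \limsup_{t\to\infty}\mP\big(Z_t(R)\ge a+1\big)\le\mP\Big(\max_{(\mu,x)\in\sA}|x|\ge a\Big)\longrightarrow0\qquad(a\to\infty).
\end{equation}
Both examples violate \eqref{tight}.

\subsection{The entropy threshold}

In this example the law produces one binary symbol in each period of length $\tau$. The particle escapes damping during that period exactly when the symbol predicts a fair bit generated by the noise. It suffices to treat $d=10$ and one value of $h_0$, since we can add coordinates obeying $\dot z=-z$ and rescale time.

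\begin{proof}[Proof of Theorem \ref{thmSharp}(i)]
{\bf Step 1: a diffusion on $\mS^2$.} Let $A_1$ and $A_3$ generate the rotations of $\R^3$ about the first and third axes. By H\"ormander's theorem, the diffusion $\rmd\Theta=A_1\Theta\,\rmd t+A_3\Theta\circ\rmd W$ has a smooth transition density $k_t$ with respect to normalized area. Its generator is $A_1+\frac12A_3^2$, where the $A_i$ now act as vector fields. It preserves each space of spherical harmonics. An eigenfunction with purely imaginary eigenvalue is annihilated by $A_3$, hence is an eigenfunction of $A_1$, hence is annihilated by $[A_1,A_3]$. So it is constant.

The semigroup therefore converges strongly in $L^2$ to the mean. Being compact, it converges in norm, and the Chapman-Kolmogorov equation gives $k_t\to1$ uniformly. Fix $\tau$ with $\|k_{\tau/2}-1\|_\infty\le1/12$, and put $h_0:=\tau^{-1}\log2$.

{\bf Step 2: an ODE with entropy $h_0$.} Embed $\{0,1\}^{\mathbb Z}$ in $\R^2$ by
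\[
c(j):=\Big(\sum_{i\ge0}j_i3^{-i},\ \sum_{i\ge1}j_{-i}3^{-i}\Big).
\]
Then $|c(j)-c(j')|$ is comparable to $3^{-\min\{|i|:j_i\ne j_i'\}}$, and the shift $(Sj)_i=j_{i+1}$ is bi-Lipschitz. Take smooth functions $\chi_1,\chi_2$ on $[0,1]$ with $\chi_1=0$ on $[0,\frac13]$, $\chi_1=1$ on $[\frac23,1]$, $\chi_2=1$ on $[\frac14,\frac34]$, and $\chi_2=0$ near $0$ and $1$. Let $\Sigma\subset\R^6$ be the image of
\[
\iota(j,s):=\big(\cos2\pi s,\ \sin2\pi s,\ (1-\chi_1(s))c(j)+\chi_1(s)c(Sj),\ \chi_2(s)c(j)\big),\qquad s\in[0,1].
\]
The only identification is $\iota(j,1)=\iota(Sj,0)$, and the phase and the sequence are locally Lipschitz functions of the point of $\Sigma$. So $G_0:=\tau^{-1}\partial_s\iota$ is a Lipschitz vector field on $\Sigma$. Its flow is the suspension of the shift with period $\tau$, which has entropy $h_0$. Extend $G_0$ to a Lipschitz field on $\R^6$ supported in a closed ball $B$.

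Let $\Pi$ be the nearest point projection of $\R^7$ onto $Q:=B\times[0,1]$. Write $u=(u',u_7)$, and define
\[
G_1(u):=u_7\big(G_0(u'),-\dist(u',\Sigma)\big),\qquad G(u):=G_1(\Pi u)-(u-\Pi u).
\]
Then $u+G(u)$ is bounded and Lipschitz. On $Q$ the field $G_1$ lies in the tangent cone of $Q$. So solutions of $\dot u=G(u)$ satisfy $\dist(u_t,Q)\le\rme^{-t}\dist(u_0,Q)$. The ODE therefore has a global attractor $A\subset Q$, and $A$ contains $\Sigma_1:=\Sigma\times\{1\}$.

Under any invariant probability measure, $\dot u_7=-u_7\dist(u',\Sigma)$ has mean zero. Hence an ergodic measure is carried either by a fixed point or by a set $\Sigma\times\{u_7\}$, where the suspension runs at speed $u_7\le1$. By the variational principle \cite{Wa}, the flow on $A$ has topological entropy $h_0$.

{\bf Step 3: fair bits.} Let $\psi(s)$ be Lipschitz, equal to $1$ on $[\frac18,\frac58]$ and to $0$ on $\{0\}\cup[\frac34,1]$. Let $k$ be the transition density over $[0,\tau]$ of
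\[
\rmd\Theta=\psi(t/\tau)A_1\Theta\,\rmd t+A_3\Theta\circ\rmd W .
\]
Rotations preserve area, so $\|k-1\|_\infty\le1/12$. The height $\Theta^{(3)}$, that is, the third coordinate, is constant during $[\frac34\tau,\tau]$.

For a probability density $g$ on $\mS^2$ with $\|g-1\|_\infty\le1/12$, let $\med(g)$ be the median of the height. Set
\begin{gather*}
H_0(g):=\{\Theta^{(3)}\le\med(g)\},\qquad H_1(g):=\{\Theta^{(3)}\ge\med(g)\},\\
T_ig:=2\int_{H_i(g)}g(\Theta)k(\Theta,\cdot)\,\rmd\Theta,\qquad i=0,1.
\end{gather*}
The maps $T_i$ preserve this class of densities. The band between the medians of $g$ and $g'$ has $g$-mass at most $\|g-g'\|_1$. The height is uniform on $[-1,1]$ under normalized area. Therefore
\[
|\med(g)-\med(g')|\le4\|g-g'\|_1,\qquad\|2g1_{H_i(g)}-2g'1_{H_i(g')}\|_1\le4\|g-g'\|_1 .
\]
The last difference has integral zero, so $\|T_ig-T_ig'\|_1\le\frac13\|g-g'\|_1$. Thus the limit
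\[
g_j:=\lim_{n\to\infty}T_{j_{-1}}\cdots T_{j_{-n}}1
\]
exists and depends only on $(j_i)_{i<0}$. It satisfies $g_{Sj}=T_{j_0}g_j$, and $\med(g_j)$ is a Lipschitz function of $c(j)$.

{\bf Step 4: the equation.} Let $\chi_3\ge0$ be Lipschitz on $[0,1]$ and positive exactly on $(\frac34,1)$. At the point $(\iota(j,s),1)\in\Sigma_1$ put
\[
\psi_0:=\psi(s),\qquad\psi_1:=(-1)^{j_0}\chi_3(s),\qquad\psi_2:=\psi_1\med(g_j).
\]
Extend these to bounded Lipschitz functions on $\R^7$. Let $\Upsilon\ge0$ be smooth on $\R$ and positive exactly on $(0,\infty)$, and set
\[
\phi(\Theta,u):=\Upsilon\big(\psi_1(u)\Theta^{(3)}-\psi_2(u)\big)+\min\{1,\dist(u,\Sigma_1)\}.
\]
For $x=(y,z)\in\R^3\times\R^7$ let $u(\mu):=\int z\,\rmd\mu$. With $u_t:=u(P_t^*\mu)$, the equation is
\begin{equation}\label{ex1}
\left\{\begin{aligned}
\rmd y_t&=\big[\psi_0(u_t)A_1y_t-\phi(y_t/|y_t|,u_t)y_t\big]\rmd t+A_3y_t\circ\rmd W_t,\\
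\rmd z_t&=\big[-z_t+u_t+G(u_t)\big]\rmd t .
\end{aligned}\right.
\end{equation}
Its It\^o form satisfies (A1), (A2) and (A5) with $r=6$. We have $\dot u_t=G(u_t)$ and
\begin{equation}\label{sol}
z_t-u_t=\rme^{-t}(z_0-u_0),\qquad y_t=\rme^{-I_t}\mathcal O_ty_0,\qquad I_t:=\int_0^t\phi(\Theta_s,u_s)\,\rmd s.
\end{equation}
Here $\mathcal O_t$ is a random rotation that does not depend on $y_0$, and $\Theta_t=\mathcal O_ty_0/|y_0|$.

{\bf Step 5: the exponents.} For $t>0$, the event $\{I_t=0\}$ is empty unless $u_0\in\Sigma_1$. If $u_0=(\iota(j,0),1)$, then
\begin{equation}\label{win}
I_{n\tau}=0\quad\Longleftrightarrow\quad\Theta_{(i+1)\tau}\in H_{j_i}(g_{S^ij})\ \text{ for all }0\le i<n.
\end{equation}
If $\Theta_\tau$ had density $g_j$, this event would have probability exactly $2^{-n}$, because $g_{Sj}=T_{j_0}g_j$. The true density of $\Theta_\tau$ is at most $2g_j$. Any interval of length $t$ contains at least $t/\tau-2$ full periods. Hence $\mP(I_t=0)\le8\rme^{-h_0t}$ for all $(\Theta_0,u_0)$.

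The function $F_p(t):=\sup_{\Theta_0,u_0}\mE\rme^{-pI_t}$ is nonincreasing and, by the Markov property, submultiplicative in $t$. Fix $t>0$. For $u_0$ outside a compact set, $I_t\ge t$. On that compact set, the continuous functions $\mE\rme^{-pI_t}$ of $(\Theta_0,u_0)$ decrease to $\mP(I_t=0)$ as $p\to\infty$, so their maxima converge to the maximum of the limit. Thus $\lim_{p\to\infty}F_p(t)\le8\rme^{-h_0t}$.

It follows that for every $\alpha<h_0$ and all large $p$, we have $F_p(t)\le C\rme^{-\alpha t}$ for all $t$. By Jensen's inequality $F_6$ decays exponentially too. So by \eqref{sol}, (A3) holds and $\cP^*=\{\delta_{(0,u)}:u\in A\}$. In particular $h_{\rm top}=h_0$.

The gradient of $I_t$ in $\Theta_0$ is at most $Ct$. For $\mu\in\cP^*$, \eqref{sol} therefore gives
\[
\rho_t+|DX_t|\le C(1+t)(\rme^{-I_t}+\rme^{-t})+C/\jb x .
\]
For $p\ge q$ we have $\rho_t^p\zeta_t^q\le(\rho_t+|DX_t|)^p$. Hence $M_{p,q}(t)\le C(1+t)^p(F_p(t)+\rme^{-pt})$, and so $\alpha_q\ge h_0$ for every $q$.

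{\bf Step 6: no attractor.} Fix $\Theta_0$ and $(j_i)_{i<0}$, and start at phase $s=0$. The path $\Theta_t$ does not depend on $j$, and $g_{S^ij}$ depends only on the symbols before $j_i$. Since $H_0(g)\cup H_1(g)=\mS^2$, for almost every $\omega$ we can choose $j_0,\dots,j_{n-1}$ one after another so that \eqref{win} holds. Then $|y_t|=|y_0|$ up to time $n\tau$. Only $2^n$ initial laws are involved, so null sets cause no difficulty. Hence $Z_t(R)\ge R$ almost surely for every $t$ and $R$, which contradicts \eqref{tight}.

Theorem \ref{thmCrit} now forces $\alpha_{d-1}\le h$. For $q\ge d-1$ we conclude that
\[
h_0\le\alpha_q\le\alpha_{d-1}\le h\le h_{\rm top}=h_0 .
\]

{\bf Step 7: the conditions of \cite{CCL}.} Condition (C1) holds because there is one linear noise. The drift is Lipschitz in $x$ uniformly in $\mu$, and $|b(x,\mu)-b(x,\nu)|\le C\jb x|u(\mu)-u(\nu)|$. This gives the continuity and monotonicity conditions (C2), (C3) and (C6).

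For the Lyapunov function, choose $t_1$ with $F_6(t_1)\le1/2$ and put $\Psi(\Theta_0,u_0):=\int_0^{t_1}\mE\rme^{-6I_t}\rmd t$. This function lies between two positive constants. It and its $\Theta$-derivatives are bounded and Lipschitz in $u$. If $\mathcal G$ is the generator of $(\Theta_t,u_t)$, the Feynman-Kac formula gives
\[
(\mathcal G-6\phi)\Psi=\mE\rme^{-6I_{t_1}}-1\le-\tfrac12\qquad\text{almost everywhere}.
\]
The operator $\mathcal G$ is of first order in $u$, and all coefficients are Lipschitz in $u$. So a sufficiently fine mollification $\tilde\Psi$ of $\Psi$ in $u$ satisfies $(\mathcal G-6\phi)\tilde\Psi\le-\frac14$. Set
\[
V(x,\mu):=|y|^6\tilde\Psi(y/|y|,u(\mu))+|z|^6 .
\]
Then $V$ is comparable to $|x|^6$, and the generator of the pair $(X_t,P_t^*\mu)$ maps $V$ to a function that is at most $-\frac14|y|^6-6|z|^6+C|z|^5\le-cV+C$. This is (C4). Finally $|b|^3+|\sigma|^6+|x|^6\le C(1+V)$, which is (C5).
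\end{proof}

\subsection{The index $d-1$}

\begin{proof}[Proof of Theorem \ref{thmSharp}(ii)]
Put $m:=d$, $n:=d-1$, $\epsilon:=(n-q)/20$ and $a:=5\epsilon$. With $\Theta=X/|X|$, consider first the homogeneous equation on $\R^d\setminus\{0\}$
\begin{equation}\label{ex2}
\rmd X=-\tfrac{\epsilon n}4X\,\rmd t+|X|\big(I-(1+\epsilon)\Theta\Theta^T\big)\circ\rmd W .
\end{equation}
Then $\rmd\Theta=(I-\Theta\Theta^T)\circ\rmd W$, the process $B_t:=-\int_0^t\Theta\cdot\rmd W$ is a Brownian motion, and
\[
|X_t|=|x|\,\rme^{\epsilon(\ell_t-nt/4)},\qquad\ell_t:=-\int_0^t\Theta\circ\rmd W=B_t-\tfrac n2t .
\]
A tangent vector $v_t\perp\Theta_t$ of the flow on $\mS^n$ obeys $\rmd v=-(v\Theta^T+\Theta v^T)\circ\rmd W$. So $|v_t|=\rme^{\ell_t}|v_0|$. This flow consists of diffeomorphisms, and hence, for normalized area,
\begin{equation}\label{area}
\int_{\mS^n}\rme^{n\ell_t}\,\rmd\Theta_0=1\qquad\text{almost surely}.
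\end{equation}

Write \eqref{ex2} in It\^o form, with drift $-\frac{\epsilon n}4x+b^0(x)$ and diffusion coefficient $\sigma^0(x)$. Let $\chi:\R^d\to[0,1]$ be smooth, zero near the origin and equal to $1$ for $|x|\ge1$. Our example is
\[
b(x):=-\tfrac{\epsilon n}4x+\chi(x)^2b^0(x),\qquad\sigma(x):=\chi(x)\sigma^0(x).
\]
It satisfies (A1) and (A5), and
\[
\cL|x|^5=\Big(-\frac{an}4+\chi^2\frac{a(a-n)}2\Big)|x|^5\le-\frac{an}4|x|^5 .
\]
So (A3$'$) holds with $r=5$, $\cP^*=\{\delta_0\}$ and $h=h_{\rm top}=0$. Convexity of $|x|^5$ gives $x\cdot b\le-c|x|^2$.

We next bound $\alpha_q$. For fixed $t$, the probability of reaching the unit ball before time $t$ tends to $0$ as $|x|\to\infty$. By \eqref{crude} and the Cauchy-Schwarz inequality, this event does not contribute to $M_{5,q}(t)$. Off this event the solution is that of \eqref{ex2}, so
\[
\rho_t^5\le C\rme^{a(\ell_t-nt/4)},\qquad\zeta_t\le C\big(1+\rme^{\ell_t}+|\nabla_{\Theta_0}\ell_t|\big).
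\]
Let $\mQ_a$ have density $\exp(aB_t-a^2t/2)$ up to time $t$. This density is at least $\rme^{a\ell_t}$. Under $\mQ_a$, $\ell$ is a Brownian motion with drift $a-n/2$. So $\mQ_a(\sup\ell>s)\le\rme^{-(n-2a)s}$, and $n-2a>q$. The derivative of $\ell_t$ in a unit direction $v_0$ is $-\int_0^tv\cdot\rmd W$. It is orthogonal to $B$, so under $\mQ_a$ it remains a local martingale, with bracket $\int_0^t\rme^{2\ell_s}\rmd s$. The Burkholder-Davis-Gundy inequality now gives
\[
M_{5,q}(t)\le C(1+t)^{q/2}\rme^{-ant/4}.
\]
Thus $\alpha_q\ge an/4>0$.

Finally, $\rme^{n\ell_t}=\exp(nB_t-n^2t/2)$ is the density of a measure $\mQ_n$ under which $\ell$ has drift $n/2$. Choose $\Lambda$ so large that the event
\[
E_t(\Theta_0):=\{\ell_s-ns/4\ge ns/8-\Lambda\ \text{ for all }s\le t\}
\]
has $\mQ_n$-probability at least $1/2$ for all $t$ and $\Theta_0$. Let $R>\rme^{\epsilon\Lambda}$. On $E_t(\Theta_0)$, the solution from $R\Theta_0$ avoids the unit ball, and so the event $E:=\{Z_t(R)\ge\rme^{\epsilon nt/8}\}$ occurs. By \eqref{area},
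\[
\mP(E)=\int_{\mS^n}\mE\big[1_E\,\rme^{n\ell_t}\big]\rmd\Theta_0\ge\int_{\mS^n}\mQ_n(E_t(\Theta_0))\,\rmd\Theta_0\ge\frac12
\]
for all $t$. This contradicts \eqref{tight}.
\end{proof}

\appendix
\section{}

We prove the facts used above about the rough differential equation
\begin{equation}\label{RDE}
\rmd X_t=g_t(X_t)\,\rmd t+f_t(X_t)\,\rmd\omega_t
\end{equation}
on a compact interval $J$. The exponents are those of \eqref{expo}. Here $\|\cdot\|$ is the supremum norm and $[\cdot]_\gamma$ is the H\"older seminorm. Let $f^i$ be the columns of $f$, and put $F^{ij}:=Df^jf^i$. Following \cite{Da}, a continuous path $X$ is a \emph{solution} if the remainder
\[
\cR_{st}:=X_t-X_s-\int_s^tg_u(X_u)\,\rmd u-f_s(X_s)W_{st}-\sum_{i,j}F^{ij}_s(X_s)\mW^{ij}_{st}
\]
satisfies $|\cR_{st}|\le\bar w(s,t)^\vartheta$ for some control $\bar w$. This notion is preserved by invertible affine changes of the state variable.

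\begin{lem}\label{lemApr}
Let $X$ be a solution with values in a convex set $O$, and let $w$ be a control. Suppose that, with norms taken over $O$ and whenever $w=w(s,t)\le1$,
\begin{gather*}
|W_{st}|\le w^\eta,\qquad|\mW_{st}|\le w^{2\eta},\qquad\int_s^t\|g_u\|\,\rmd u\le w,\qquad\|f_t\|+\|Df_t\|+[Df_t]_\gamma\le H,\\
\|f_t-f_s\|\le Hw^{(1+\gamma)\eta},\qquad\|Df_t-Df_s\|\le Hw^{\gamma\eta}.
\end{gather*}
Then $|\cR_{st}|\le C_0w(s,t)^\vartheta$ and $|X_t-X_s|\le C_0w(s,t)^\eta$ whenever $w(s,t)\le c_0$. The constants $c_0,C_0>0$ depend only on $H$, the exponents and the dimensions.
\end{lem}

\begin{proof}
Let $s\le u\le t$ and $w=w(s,t)\le1$. By Chen's relation,
\begin{align*}
\cR_{st}-\cR_{su}-\cR_{ut}={}&\big[f_u(X_u)-f_s(X_s)-Df_s(X_s)f_s(X_s)W_{su}\big]W_{ut}\\
&+\big[F_u(X_u)-F_s(X_s)\big]\mW_{ut}.
\end{align*}
We have $|X_u-X_s|\le Cw^\eta+|\cR_{su}|$, and hence $|X_u-X_s|^\gamma\le C(w^{\gamma\eta}+w^{-\eta}|\cR_{su}|)$. The second bracket obeys the same bound. Writing $f_s(X_u)-f_s(X_s)$ as an integral of $Df_s$ along the segment, we bound the first bracket by
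\[
C\big(w^{(1+\gamma)\eta}+|X_u-X_s|^\gamma w^\eta+|X_u-X_s-f_s(X_s)W_{su}|\big)\le C\big(w^{(1+\gamma)\eta}+|\cR_{su}|\big).
\]
On an interval where $w\le c_0$ and $|\cR|\le\bar w^\vartheta$, we conclude that
\[
|\cR_{st}-\cR_{su}-\cR_{ut}|\le C\big(w(s,t)+c_0^{\eta/\vartheta}\bar w(s,t)\big)^\vartheta .
\]
Since $\vartheta>1$, the sums of $\cR$ over partitions tend to $0$ with the mesh. Young's argument of removing partition points one at a time (the sewing bound) then shows that $|\cR_{st}|$ is at most a constant times the right side. For small $c_0$, this means that $\bar w$ may be replaced by $C'w+\bar w/2$. Iterating gives $|\cR|\le(2C'w)^\vartheta$, and the bound on $X_t-X_s$ follows.
\end{proof}

Call a pair $(g,f)$ on $J\times\R^d$ \emph{regular} if the following hold. The map $g$ is continuous. Uniformly in $t$, $g_t$ is bounded and Lipschitz, and $f_t$ is bounded together with each of its derivatives. Finally, $\|f_t-f_s\|\le v(s,t)^{1/\varrho}$ for a control $v$.

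\begin{lem}\label{lemRDE}
For a regular pair, every $\omega\in\Omega$ and every initial value $x$, equation \eqref{RDE} has a unique solution. The map $x\mapsto X_t$ is injective. The solution is measurable in $\omega$ and agrees almost surely with the It\^o solution. There is $\delta>0$ such that, if $(\bar g,\bar f)$ is a second regular pair and $\sup_t(\|g_t-\bar g_t\|+\|f_t-\bar f_t\|)\le\eps\le1$, then
\[
\sup_{t\in J}|X_t-\bar X_t|\le C\big(|x-\bar x|+\eps^\delta\big).
\]
Here $C$ depends only on the bounds in the definition of regularity, the total masses of the two controls, the length of $J$, and a bound for the $\eta$-H\"older norm of $\omega$ on $J$.
\end{lem}

\begin{proof}
Let $w(s,t):=C(t-s)+v(s,t)+\bar v(s,t)$ with $C$ large. Choose $\delta\in(0,1/2)$ with $(1-2\delta)/\varrho\ge(1+\gamma)\eta$. For a function $u$ with all derivatives bounded, the Landau-Kolmogorov inequality gives $\|u\|_{C^2}\le C\|u\|^{1-\delta}$. With $e:=f-\bar f$ and $w=w(s,t)\le1$, it follows that
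\[
\|f_t-f_s\|_{C^2}\le Cw^{(1+\gamma)\eta},\qquad\|e_t\|_{C^2}\le C\eps^\delta,\qquad\|e_t-e_s\|_{C^2}\le C\eps^\delta w^{(1+\gamma)\eta}.
\]

\emph{Stability.} Put $\Delta:=X-\bar X$ and $\Lambda:=\eps^\delta+\sup_{[s,t]}|\Delta|$. Suppose that $0<\Lambda\le1$. On $[s,t]$ the pair $(X,\Delta/\Lambda)$ solves an equation of the form \eqref{RDE} in $\R^d\times\{|z|\le1\}$. The second component of its drift is $\Lambda^{-1}(g_t(x)-\bar g_t(x-\Lambda z))$, which is bounded. The second component of its diffusion coefficient is
\[
\frac{f_t(x)-\bar f_t(x-\Lambda z)}\Lambda=\int_0^1Df_t(x-u\Lambda z)z\,\rmd u+\frac{e_t(x-\Lambda z)}\Lambda .
\]
The hypotheses of Lemma \ref{lemApr} therefore hold with constants independent of $\Lambda$. So
\[
|\Delta_u-\Delta_s|\le C\Lambda w(s,t)^\eta\le\Lambda/4,\qquad u\in[s,t],
\]
provided that $w(s,t)\le c$. If $\Lambda>1$, the same bound follows by applying Lemma \ref{lemApr} to $X$ and $\bar X$ separately. Thus $\Lambda\le\frac43(\eps^\delta+|\Delta_s|)$, and $|\Delta_t|\ge\frac23|\Delta_s|$ if $\eps=0$. Iterating over a bounded number of intervals proves stability, uniqueness and injectivity.

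\emph{Existence.} The rough path $(W_{st},\mW_{st}+\frac12(t-s)I)$ is weakly geometric. It is therefore a uniform limit of canonical lifts of Lipschitz paths $W^n$, with bounded $\eta$-H\"older rough path norms \cite[Chapter 8]{FV}. Let $X^n$ solve the ODE
\[
\rmd X^n=\Big(g_t-\frac12\sum_iF_t^{ii}\Big)(X^n)\,\rmd t+f_t(X^n)\,\rmd W^n .
\]
For fixed $n$ its remainder is $O((t-s)w^{1/\varrho})$, so it is a solution in our sense. Lemma \ref{lemApr} and the Arzel\`a-Ascoli theorem give a limit $X$ that solves the limiting equation. Its remainder there differs from $\cR_{st}$ by
\[
\frac12\sum_i\int_s^t\big(F_u^{ii}(X_u)-F_s^{ii}(X_s)\big)\rmd u=O(w^{1+\gamma\eta}).
\]
As $1+\gamma\eta\ge\vartheta$, the path $X$ solves \eqref{RDE}.

\emph{Measurability and identification.} The same compactness argument, together with uniqueness, shows that $X$ is continuous under uniform convergence of drivers with bounded H\"older norms. So $X$ is measurable and adapted. Sum the definition of $\cR$ over a partition whose mesh tends to $0$. The remainders sum to $o(1)$. The terms $F_s(X_s)\mW_{st}$ are martingale differences with variance $O((t-s)^2)$, so their sum tends to $0$ in $L^2$. The sum of the terms $f_s(X_s)W_{st}$ tends to the It\^o integral. Hence $X$ solves the It\^o equation.
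\end{proof}

\end{document}
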